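\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{subsec}[theorem]{}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\depth}{depth}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Rh}{{\rm($R$)}}
\newcommand{\uot}{\mathbin{\underline{\otimes}}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Braided Hopf algebras of finite GK-dimension]
{Graded braided Hopf algebras of finite Gelfand-Kirillov dimension}
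\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every noetherian connected graded braided Hopf algebra of
finite Gelfand-Kirillov dimension is Auslander-Gorenstein and
Cohen-Macaulay, and that its GK-dimension equals its injective dimension.
We also prove that an affine connected graded braided Hopf algebra of
finite GK-dimension is noetherian as soon as one sufficiently high braided
tensor power of it is a domain. The base field and the braiding are
arbitrary, and no classification results are used.
\end{abstract}

\subjclass[2020]{16T05, 16E65, 16P40, 16P90}
\keywords{Hopf algebra, Nichols algebra, noetherian, Gelfand-Kirillov
dimension, Auslander-Gorenstein, Cohen-Macaulay}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Goodearl and Zhang \cite{GZ} classified the noetherian Hopf algebra domains
$H$ of GK-dimension two with $\Ext^1_H(k,k)\ne0$, over an algebraically
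closed field $k$ of characteristic zero. They found that in this class
affine and noetherian are equivalent conditions, and they checked on their
list that every member is Auslander-Gorenstein and GK-Cohen-Macaulay. These
are low-dimensional cases of three general questions. Is a noetherian Hopf
algebra Auslander-Gorenstein \cite{BG}? Is an affine Hopf algebra of finite
GK-dimension noetherian \cite{BGi}? Is the GK-dimension of a Hopf algebra,
when finite, an integer \cite{BGi}?

For pointed Hopf algebras, passage to the associated graded Hopf algebra
leads to the same questions about Nichols algebras and their relatives (see
\cite{AHV}). We study them in all dimensions, for the following class of
algebras:
\begin{enumerate}
\item[\Rh]
{\sf $R=\bigoplus_{n\ge0}R_n$ is a graded Hopf algebra in the category of
Yetter-Drinfeld modules over a Hopf algebra $K$ with bijective antipode,
with $R_0=k$ and all $R_n$ finite dimensional.}
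\end{enumerate}
Nothing further is assumed about $k$, $K$ or the braiding. Nichols,
pre-Nichols and locally finite post-Nichols algebras of finite dimensional
Yetter-Drinfeld modules all satisfy \Rh. Our first main result settles the
first and third questions for the noetherian algebras of finite
GK-dimension in this class.

\begin{theorem}\label{thmA}
Let $R$ be a noetherian algebra satisfying \Rh. The following are
equivalent:
\begin{enumerate}
\item $\GKdim R<\infty$.
\item $\Ext^i_R({}_Rk,R)\ne0$ for some $i$.
\item $R$ has finite injective dimension on at least one side.
\item $R$ is Artin-Schelter Gorenstein.
\item $R$ is Auslander-Gorenstein and GK-Cohen-Macaulay.
\end{enumerate}
When these hold, $\GKdim R=\injdim R$, and every nonzero finitely generated
$R$-module has integer GK-dimension.
\end{theorem}

Our second main result concerns the second question. Write $R^{\uot q}$ for
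the $q$-th braided tensor power of the algebra $R$.

\begin{theorem}\label{thmB}
Let $R$ be an affine algebra of finite GK-dimension satisfying \Rh. Suppose
that for one integer $q>\GKdim R$, the algebra $R^{\uot q}$ is a domain, or
more generally has a noetherian two-sided classical quotient ring. Then $R$
is noetherian. Consequently, $\GKdim R$ is an integer and $R$ is
Auslander-Gorenstein and GK-Cohen-Macaulay.
\end{theorem}

If an ordinary Hopf algebra $L$ has a Hopf algebra filtration
$L_0\subseteq L_1\subseteq\cdots$, then $\gr L=R\#L_0$ for a connected
graded braided Hopf algebra $R$. Our results pass to $L$ as follows.

\begin{corollary}\label{corC}
Let $L$ be a filtered Hopf algebra of finite GK-dimension such that $R$ is
noetherian {\rm(}for instance, $R$ is as in Theorem {\rm\ref{thmB})}.
\begin{enumerate}
\item If $\dim L_0<\infty$, then $L$ is noetherian, Auslander-Gorenstein
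and GK-Cohen-Macaulay, and $\GKdim L=\injdim L$.
\item If $L$ is affine and pointed, with its coradical filtration, then $L$
is noetherian and Auslander-Gorenstein, and $\GKdim L$ is an integer.
\end{enumerate}
\end{corollary}

Earlier results of this type rest on a special braiding or on a polynomial
identity. F\'elix, Halperin and Thomas \cite{FHT} showed that cocommutative
connected graded Hopf algebras of finite depth and polynomial growth are
noetherian and Gorenstein. Connected Hopf algebras in characteristic zero
are treated in \cite{Zh,ZSL}. Wu and Zhang \cite{WZ} proved that affine
noetherian PI Hopf algebras are Auslander-Gorenstein and GK-Cohen-Macaulay,
and Chao, Dai and Xu \cite[Theorem 1.2]{CDX} obtained the same conclusion
for noetherian PI braided Hopf algebras over a finite dimensional $K$.
Andruskiewitsch, Heckenberger and Vendramin \cite{AHV} conjecture that a
post-Nichols algebra is noetherian if and only if it is affine of finite
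GK-dimension, and they prove this for Nichols algebras of diagonal type by
means of root systems.

We use only that $R$-modules can be tensored with the truncations of $R$,
and that the coproduct can be rescaled by the grading. The first fact
yields the estimate
\begin{equation}\label{E0}\tag{E0.3.1}
\GKdim\Ext^i_R(M,R)\;\le\;\GKdim R-i\;\le\;\GKdim M
\quad\text{if }\Ext^i_R(M,R)\ne0,
\end{equation}
from which Theorem \ref{thmA} follows. The second gives a flat map from $R$
to a localized polynomial ring, and this proves Theorem \ref{thmB}.

The grading is essential to both arguments, so we do not settle the three
questions for arbitrary Hopf algebras. Nor do we prove the full conjecture
of \cite{AHV}. For two-sided noetherian algebras, Theorem \ref{thmA}
reduces one implication to the nonvanishing of a single $\Ext$ group. For
the other implication, the following remains.

\begin{question}
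Can the hypothesis on $R^{\uot q}$ be removed from Theorem \ref{thmB}?
\end{question}

\begin{subsec}\label{conv}
Throughout, $k$ is any field, and noetherian means left and right
noetherian. Modules are left modules unless otherwise stated. For braided
Hopf algebras we refer to \cite{HS}.

The \emph{grade} of a module $M$ over a noetherian algebra $A$ is
$j(M)=\inf\{i\mid\Ext^i_A(M,A)\ne0\}$. The algebra $A$ is
\emph{Auslander-Gorenstein} if it has finite injective dimension and
$j(N)\ge i$ for every finitely generated $M$ and every submodule
$N\subseteq\Ext^i_A(M,A)$. It is \emph{GK-Cohen-Macaulay} if
$j(M)+\GKdim M=\GKdim A<\infty$ for all finitely generated $M\ne0$. A
connected graded $A$ is \emph{Artin-Schelter Gorenstein} if
$\injdim A=d<\infty$ and $\Ext^\bullet_A(k,A)$ is one-dimensional,
concentrated in cohomological degree $d$. All these conditions are imposed
on both sides.

Let $V\ne0$ be a graded vector space which is locally finite and bounded
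below. Set
$$h_V(t)=\sum_n(\dim V_n)t^n,\qquad
\gamma(V)=\limsup_{n\to\infty}\frac{\log\dim V_{\le n}}{\log n}.$$
We regard $h_V$ as a function on $(0,1)$. From
$h_V(t)=(1-t)\sum_n(\dim V_{\le n})t^n$, and from the bound
$\dim V_{\le n}\le t^{-n}h_V(t)$ at $t=1-1/n$, we get
\begin{equation}\label{Eabel}\tag{E0.5.1}
\gamma(V)=\inf\{a\ge0\mid (1-t)^ah_V(t)\text{ is bounded as }t\to1\}.
\end{equation}
If $V$ is a finitely generated graded module over an affine, locally
finite, $\ZZ_{\ge0}$-graded algebra, then $\gamma(V)=\GKdim V$
\cite[Lemma 6.1]{KL}. We write $r(n)=\dim R_{\le n}$ and $R_+=R_{\ge1}$,
and we say that $R$ has \emph{subexponential growth} if $h_R(t)<\infty$ for
all $t\in(0,1)$.
\end{subsec}

\section{Tensor products of truncations}\label{sec1}

In Sections \ref{sec1}--\ref{sec3} we assume \Rh, but not that $R$ is
noetherian. In these sections, modules are graded and bounded below, and
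$\Hom$ and $\Ext$ denote the graded functors. A module is \emph{of type
$FP_\infty$} if it has a resolution by finitely generated graded free
modules. For such modules the graded and ungraded $\Ext$ groups agree.

\begin{subsec}\label{setup}
Let $H=R\#K$ be the bosonization. It is a graded Hopf algebra with
$H_0=K$ and bijective antipode $S$, and
$$R=\{h\in H\mid(\id\otimes\pi)\Delta(h)=h\otimes1\},$$
where $\pi\colon H\to K$ is the projection. Conversely, this formula
attaches a connected graded braided Hopf algebra to every
$\ZZ_{\ge0}$-graded Hopf algebra with bijective antipode \cite{Ra}.
Applying it to $H^{\rm op}$, we see that the ordinary opposite algebra
$R^{\rm op}$ satisfies \Rh\ over $K^{\rm op}$. Thus \emph{every result
below also holds for right modules.}

We write $\Delta(h)=\sum h_1\otimes h_2$ for the coproduct of $H$. For
$a\in R_n$,
\begin{equation}\label{Ecop}\tag{E1.1.1}
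\Delta(a)\in a\otimes1+\textstyle\bigoplus_{j<n}H_j\otimes R_{n-j}.
\end{equation}
In particular $\Delta(R)\subseteq H\otimes R$. So if $N$ is an $H$-module
and $M$ is an $R$-module, then $N\otimes M$ is an $R$-module, and
$(N\otimes N')\otimes M=N\otimes(N'\otimes M)$ for a second $H$-module
$N'$. No action of $K$ on $M$ is needed.

The identification $R=H/H\ker\epsilon_K$ extends the left regular
$R$-module to a graded $H$-module. Hence the truncations
$$T_n=R_{\ge n}\qquad\text{and}\qquad F_n=R/R_{\ge n}\qquad(n\ge1)$$
are $H$-modules.
\end{subsec}

The first lemma collects forms of the standard tensor identities.

\begin{lemma}\label{free}
Let $N$ be an $H$-module and $M$ an $R$-module.
\begin{enumerate}
\item $N\otimes R$ is a free $R$-module on the subspace $N\otimes1$.
\item $R\otimes M$ is a free $R$-module on the subspace $1\otimes M$.
\item If $\dim N<\infty$, then
$\Ext^i_R(N\otimes M,R)\cong N^*\otimes\Ext^i_R(M,R)$ as graded vector
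spaces, for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $a\otimes v\mapsto\sum a_1v\otimes a_2$ from $R\otimes N$ to
$N\otimes R$ has inverse $v\otimes a\mapsto\sum a_2\otimes S^{-1}(a_1)v$.

(b) By \eqref{Ecop}, the linear map $a\otimes m\mapsto\Delta(a)(1\otimes m)$
differs from the identity by a map which lowers the degree of the first
factor. It is therefore bijective.

(c) Let $H$ act on $N^*$ by $(h\lambda)(v)=\lambda(S^{-1}(h)v)$. The
evaluation $N\otimes N^*\to k$ and the coevaluation $k\to N^*\otimes N$ are
$H$-linear, so the functor $N\otimes-$ on $R$-modules is left adjoint to
$N^*\otimes-$. By (a), it takes free resolutions to free resolutions. Hence
$\Ext^i_R(N\otimes M,R)\cong\Ext^i_R(M,N^*\otimes R)$, and $N^*\otimes R$
is free on $N^*\otimes1$ by (a).
\end{proof}

\begin{lemma}\label{splice}
Let $M$ be an $R$-module, let $i\ge0$ and $n\ge1$, and put $F=F_n$ and
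$T=T_n$. There is an exact sequence of graded $R$-modules
$$0\to T^{\otimes i}\otimes M\to Q_{i-1}\to\cdots\to Q_0\to
F^{\otimes i}\otimes M\to0$$
in which the $Q_j$ are free.
\end{lemma}

\begin{proof}
Put $Z_j=T^{\otimes j}\otimes F^{\otimes(i-j)}\otimes M$ and
$Q_j=T^{\otimes j}\otimes R\otimes F^{\otimes(i-j-1)}\otimes M$. The
sequence $0\to T\to R\to F\to0$, used in position $j+1$, gives exact
sequences $0\to Z_{j+1}\to Q_j\to Z_j\to0$, which we splice together. The
module $R\otimes(F^{\otimes(i-j-1)}\otimes M)$ is free by Lemma
\ref{free}(b), and then $Q_j$ is free by Lemma \ref{free}(a).
\end{proof}

\section{An upper bound for the growth of $\Ext^i_R(M,R)$}\label{sec2}

By Lemma \ref{free}(c), tensoring $M$ with $F_n^{\otimes i}$ multiplies its
$\Ext$ groups by $(\dim F_n)^i$. We show that it multiplies the $i$-th
Betti number by much less, since only tensors close to the top degree in
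all $i$ factors can contribute. The argument is a linear analogue of the
use of covers of small multiplicity in Gromov's vanishing theorem
\cite{Gr}.

\begin{proposition}\label{upper}
Assume that $d=\gamma(R)$ is finite. Let $M$ be of type $FP_\infty$, and
suppose that $X=\Ext^i_R(M,R)$ is nonzero. Then $\gamma(X)\le d-i$. In
particular, $i\le d$.
\end{proposition}

\begin{proof}
After a shift we may assume that $M=M_{\ge0}$. Let $P_\bullet\to M$ be a
resolution by finitely generated free modules. Let $V$ be the span of a
homogeneous basis of $P_i$, and choose $s\ge1$ with $V=V_{\le s}$. Fix
$j\ge1$, and set
$$n=js+1,\qquad F=F_n,\qquad W=\Tor^R_i(k,F^{\otimes i}\otimes M).$$

By Lemma \ref{splice} and dimension shifting, $W$ embeds in
$k\otimes_R(T_n^{\otimes i}\otimes M)$, so $W$ lives in degrees $\ge in$. On
the other hand, $F^{\otimes i}\otimes P_\bullet$ is a free resolution of
$F^{\otimes i}\otimes M$, and its $i$-th term is free on
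$F^{\otimes i}\otimes V$ by Lemma \ref{free}(a). Therefore $W$ is a graded
subquotient of $(F^{\otimes i}\otimes V)_{\ge in}$. In a pure homogeneous
tensor of degree $\ge in$, each of the $i$ factors from $F$ has degree
between $n-s$ and $n-1$. Consequently,
$$\dim W\le(\dim V)\bigl(r(js)-r(js-s)\bigr)^i
\qquad\text{and}\qquad W=W_{\le(ij+1)s}.$$

The $i$-th term of the minimal free resolution of $F^{\otimes i}\otimes M$
is free on $W$. So by Lemma \ref{free}(c), $(F^{\otimes i})^*\otimes X$ is a
graded subquotient of $W^*\otimes R$. The space $(F^{\otimes i})^*$ has
dimension $r(js)^i$ and lives in degrees $\le0$. Comparing the parts of
degree $\le m$, we obtain
\begin{equation}\label{Eup}\tag{E2.1.1}
\dim X_{\le m}\le(\dim V)\Bigl(1-\frac{r(js-s)}{r(js)}\Bigr)^i\,
r\bigl(m+(ij+1)s\bigr)
\end{equation}
for all $m,j\ge1$.

Given $m$, the numbers $\log\bigl(r(js)/r(js-s)\bigr)$ for $1\le j\le m$
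add up to $\log r(ms)$, so one of them is at most $(\log r(ms))/m$. Use
this $j$ in \eqref{Eup}. Since $1-1/y\le\log y$ for $y\ge1$, we get
$$\dim X_{\le m}\le(\dim V)\Bigl(\frac{\log r(ms)}{m}\Bigr)^i\,
r\bigl(m+(im+1)s\bigr).$$
For every $\varepsilon>0$, the right side is $O(m^{d-i+\varepsilon})$. Thus
$0\le\gamma(X)\le d-i$.
\end{proof}

\section{A lower bound for the growth of $M$}\label{sec3}

We first show that submodules of free modules are large, with constants
independent of the rank. For ordinary Hopf algebras, inequalities of this
kind go back to Koppinen \cite{Ko}; see also \cite[Theorem 3.2]{ZZ}.

\begin{lemma}\label{large}
Assume that $R$ has subexponential growth. Let $U$ be a graded submodule of
$R^{\oplus f}$, where $f<\infty$, and let $u\ge0$. Then
$$h_U(t)\ge\frac{\dim U_{\le u}}{r(u)^2}\,t^u\,h_R(t)\qquad(0<t<1).$$
\end{lemma}

\begin{proof}
First let $0\ne a\in R_l$ with $l\le u$, and put $F=F_{u+1}$. By Lemma
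\ref{free}(b), $1\otimes a\notin R_+(R\otimes R)$. The surjection
$R\otimes R\to F\otimes R$ is bijective in degrees $\le u$, whence
$1\otimes a\notin R_+(F\otimes R)$. Since $F\otimes R$ is graded free by
Lemma \ref{free}(a), the element $1\otimes a$ is part of a basis. It lies
in the submodule $F\otimes Ra$, and so
\begin{equation}\label{Ecyc}\tag{E3.1.1}
t^uh_R(t)\le t^lh_R(t)\le h_F(t)h_{Ra}(t)\le r(u)h_{Ra}(t).
\end{equation}

Now let $I_p$, for $1\le p\le f$, be the left ideal consisting of the
$p$-th coordinates of those elements of $U$ whose earlier coordinates
vanish. Then $\dim U_m=\sum_p\dim(I_p)_m$ for all $m$. At least
$(\dim U_{\le u})/r(u)$ of the $I_p$ therefore contain a nonzero
homogeneous element of degree $\le u$, and \eqref{Ecyc} applies to each of
these.
\end{proof}

\begin{proposition}\label{lower}
Assume that $R$ has subexponential growth. Let $M$ be of type $FP_\infty$,
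and suppose that $\Ext^i_R(M,R)\ne0$. Then there is a constant $C$ such
that
$$h_R(t)\le C(1-t)^{-i}h_M(t)\qquad(1/2\le t<1).$$
In particular, $\gamma(R)\le i+\gamma(M)$.
\end{proposition}

\begin{proof}
Let $P_\bullet\to M$ be a resolution by finitely generated free modules,
with $P_i$ generated in degrees $\le s$. Choose $e$ with
$\Ext^i_R(M,R)_e\ne0$, and put $u=e+s$. There is a nonzero map $P_i\to R$
of degree $e$, so $u\ge0$.

Fix any $n\ge0$ with $R_n\ne0$, and set
$$F=F_{n+1},\qquad Y=T_{n+1}^{\otimes i}\otimes M,\qquad f=(\dim R_n)^i.$$
By Lemma \ref{free}(c), the component of degree $e-in$ in
$\Ext^i_R(F^{\otimes i}\otimes M,R)$ has dimension at least $f$.

Lift the identity of $F^{\otimes i}\otimes M$ to a degree-preserving chain
map from the free resolution $F^{\otimes i}\otimes P_\bullet$ to the
sequence of Lemma \ref{splice}, and let
$\theta\colon F^{\otimes i}\otimes P_i\to Y$ be its $i$-th component. As
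the $Q_j$ are free, the map
$$\Hom_R(Y,R)\to\Ext^i_R(F^{\otimes i}\otimes M,R),\qquad
\psi\mapsto[\psi\theta],$$
is surjective. Choose $\psi_1,\dots,\psi_f\colon Y\to R$ of degree $e-in$
with linearly independent classes. The module $F^{\otimes i}\otimes P_i$ is
generated in degrees $\le in+s$, so a map $\psi$ which vanishes on
$Y_{\le in+s}$ satisfies $\psi\theta=0$. Hence the restrictions of
$\psi_1,\dots,\psi_f$ to $Y_{\le in+s}$ are linearly independent.

Let $U\subseteq R^{\oplus f}$ be the image of $(\psi_1,\dots,\psi_f)$. Then
$U_{\le u}$ is the image of $Y_{\le in+s}$, and so the $f$ coordinate
projections $U_{\le u}\to R_{\le u}$ are linearly independent. This forces
$f\le r(u)\dim U_{\le u}$. By Lemma \ref{large},
$$\frac{f}{r(u)^3}\,t^uh_R(t)\le h_U(t)\le t^{e-in}h_Y(t)
=t^e\bigl(t^{-n}h_{T_{n+1}}(t)\bigr)^ih_M(t).$$
Dividing by $ft^e$, we obtain
\begin{equation}\label{Elow}\tag{E3.2.1}
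t^sh_R(t)\le r(u)^3
\Bigl(\sum_{j\ge1}\frac{\dim R_{n+j}}{\dim R_n}\,t^j\Bigr)^{i}h_M(t).
\end{equation}

Neither $s$ nor $u$ depends on $n$, so we are free to let $n$ depend on
$t$. Since $h_R(\sqrt t)<\infty$, we can choose $n$ to maximize
$(\dim R_n)t^{n/2}$. Then $\dim R_{n+j}\le t^{-j/2}\dim R_n$ for all
$j\ge1$, and the sum in \eqref{Elow} is at most
$\sum_{j\ge1}t^{j/2}\le2/(1-t)$. This proves the first assertion, and the
second follows from \eqref{Eabel}.
\end{proof}

Write $\depth R=\inf\{i\mid\Ext^i_R({}_Rk,R)\ne0\}$, with
$\inf\emptyset=\infty$. The next lemma is well known.

\begin{lemma}\label{transpose}
Suppose that ${}_Rk$ is of type $FP_\infty$ and $\depth R=\infty$. Then for
every $n\ge1$ there is a right module $C_n$ of type $FP_\infty$ with
$\Ext^n_R(C_n,R)\ne0$.
\end{lemma}

\begin{proof}
Let $P_\bullet\to k$ be a resolution by finitely generated free modules,
and put $P_j^\vee=\Hom_R(P_j,R)$. By hypothesis,
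$0\to P_0^\vee\to\cdots\to P_n^\vee$ is a free resolution of the cokernel
$C_n$ of its last map. Dualizing again gives $\Ext^n_R(C_n,R)\cong k$.
\end{proof}

We can now prove integrality, without any chain condition.

\begin{theorem}\label{depth}
Assume \Rh. If $R$ has subexponential growth and ${}_Rk$ is of type
$FP_\infty$, then $\GKdim R=\depth R$. In particular, $\GKdim R$ is an
integer or infinite.
\end{theorem}

\begin{proof}
Since $R_+$ is a finitely generated left ideal, $R$ is affine and
$\GKdim R=\gamma(R)$. If $\Ext^i_R(k,R)\ne0$, then $\gamma(R)\le i$ by
Proposition \ref{lower}, and then $i\le\gamma(R)$ by Proposition
\ref{upper}. If $\depth R=\infty$, then Lemma \ref{transpose} and the
right-handed version of Proposition \ref{upper} show that $\gamma(R)$
cannot be finite.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec4}

The passage from \eqref{E0} to the Auslander and Cohen-Macaulay conditions
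is formal. We state it for filtered algebras, so as to cover ungraded
modules and Corollary \ref{corC}(a) at the same time.

\begin{lemma}\label{formal}
Let $A$ be an algebra with an exhaustive filtration
$A_0\subseteq A_1\subseteq\cdots$ by finite dimensional subspaces, such
that $G=\gr A$ is noetherian of GK-dimension $d<\infty$. Suppose that
\begin{equation}\label{Eboth}\tag{E4.1.1}
\GKdim\Ext^i_G(M,G)\le d-i\le\GKdim M
\end{equation}
whenever $M$ is a finitely generated graded left or right $G$-module with
$\Ext^i_G(M,G)\ne0$. Then $A$ is noetherian, Auslander-Gorenstein and
GK-Cohen-Macaulay, with $\GKdim A=d$. If $A$ is augmented, then
$\injdim A=d$.
\end{lemma}

\begin{proof}
The algebra $A$ is noetherian \cite[Theorem 1.6.9]{MR}. GK-dimension is
exact on finitely generated $A$-modules, and it is unchanged on passing to
the associated graded module of a good filtration
\cite[Proposition 6.6, Theorem 6.14]{KL}. In particular $\GKdim A=d$.

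Give a finitely generated $A$-module $M$ a good filtration, and lift a
resolution of $\gr M$ by finitely generated graded free modules to a
filtered free resolution $P_\bullet$ of $M$ \cite[\S7.6]{MR}. Then
$\gr\Hom_A(P_\bullet,A)=\Hom_G(\gr P_\bullet,G)$. So, for the induced
filtration, $\gr\Ext^i_A(M,A)$ is a subquotient of $\Ext^i_G(\gr M,G)$.
Thus \eqref{Eboth} holds with $A$ in place of $G$, for all finitely
generated left or right $A$-modules with $\Ext^i_A(M,A)\ne0$.

The first inequality gives $\injdim A\le d$ on each side. If
$N\subseteq\Ext^i_A(M,A)$ and $\Ext^j_A(N,A)\ne0$, then
$$d-j\le\GKdim N\le\GKdim\Ext^i_A(M,A)\le d-i,$$
whence $j\ge i$. Therefore $A$ is Auslander-Gorenstein.

Now let $M\ne0$. By the double $\Ext$ spectral sequence (see
\cite[\S2]{Le}), $M$ has a finite filtration whose factors are subquotients
of the modules $\Ext^p_A(\Ext^p_A(M,A),A)$. Such a module is zero for
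$p<j(M)$, and otherwise has GK-dimension at most $d-p$. Hence
$j(M)<\infty$ and $\GKdim M\le d-j(M)$. The reverse inequality is the
second part of \eqref{Eboth}. Finally, if $A$ is augmented then $j(k)=d$,
and so $\injdim A=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $R$ is noetherian, it is affine, its finitely generated graded
modules are of type $FP_\infty$, and their $\Ext$ groups into $R$ are
finitely generated. By the theorem of Stephenson and Zhang \cite{SZ}, a
noetherian locally finite $\ZZ_{\ge0}$-graded algebra has subexponential
growth. Thus (a)$\iff$(b) is contained in Theorem \ref{depth}.

(a)$\Longrightarrow$(e): Put $d=\GKdim R$. Propositions \ref{upper} and
\ref{lower}, with their right-handed versions (\S\ref{setup}), give
\eqref{Eboth} for $G=R$. Apply Lemma \ref{formal} to $A=R$, filtered by the
subspaces $R_{\le n}$. This also shows that $d=\injdim R$ and that
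$\GKdim M=d-j(M)$ is an integer for all finitely generated $M\ne0$.

(e)$\Longrightarrow$(d): Condition (e) includes (a). By Proposition
\ref{upper} and the equality $j(k)=d$, the groups $\Ext^i_R(k,R)$ vanish
for $i\ne d$, on either side. The modules $E=\Ext^d_R({}_Rk,R)$ and
$E'=\Ext^d_R(k_R,R)$ are finitely generated of GK-dimension zero, hence
finite dimensional. The double $\Ext$ spectral sequence for $k$ collapses
to $k\cong\Ext^d_R(E,R)$. Since $E$ is an iterated extension of copies of
$k_R$, the latter space has dimension $(\dim E)(\dim E')$. Hence
$\dim E=\dim E'=1$.

(d)$\Longrightarrow$(c) holds by definition.

(c)$\Longrightarrow$(a): If $R_R$ has finite injective dimension, then (b)
holds by Lemma \ref{transpose}, and so (a) holds. For the other side,
replace $R$ by $R^{\rm op}$.
\end{proof}

\begin{remark}
Suppose that $R$ is noetherian of finite global dimension, with no
assumption on its growth. Then (c) holds, so $R$ is Artin-Schelter regular,
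Auslander-regular and GK-Cohen-Macaulay, and its GK-dimension equals its
global dimension. By Stafford's theorem \cite{St}, $R$ is then a domain and
a maximal order.
\end{remark}

\section{Maps to polynomial rings: Proof of Theorem \ref{thmB}}\label{sec5}

The model for this section is the classical fact that an algebraic group
generated by irreducible curves through the identity is a product of
finitely many of them and their inverses \cite[Proposition I.2.2]{Bo}. The
grading of $R$ supplies a curve joining the generic point to the identity,
and we multiply $q$ independent copies of that curve.

\begin{subsec}
Fix $q\ge1$ and set $B=R^{\uot q}$. This is the space $R^{\otimes q}$, with
the product in which tensor factors are moved past each other by the
braiding $c$. The braiding preserves degrees, so $B$ is a
$\ZZ_{\ge0}^q$-graded algebra. The iterated braided coproduct
$\delta\colon R\to B$ is an algebra homomorphism. Write $\delta_\alpha(a)$
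for the component of $\delta(a)$ of multidegree $\alpha$, and let
$x_1,\dots,x_q$ be central indeterminates. Then
$$\phi\colon R\to B[x_1,\dots,x_q],\qquad
\phi(a)=\sum_\alpha\delta_\alpha(a)\,x_1^{\alpha_1}\cdots x_q^{\alpha_q},$$
is an algebra homomorphism. It is graded if we place $B$ in degree $0$ and
each $x_i$ in degree $1$.
\end{subsec}

\begin{lemma}\label{chart}
For each $i$, the algebra $B[x_1,\dots,x_q][x_i^{-1}]$ is free as a left and
as a right $R$-module via $\phi$.
\end{lemma}

\begin{proof}
Put $\Lambda=k[x_1,\dots,x_q][x_i^{-1}]$. Let $B(n)$ be the sum of the
components of $B$ with $\alpha_i=n$. For $a\in R_n$, let $a^{[i]}$ be the
tensor with $a$ in position $i$ and $1$ elsewhere. The counit axiom gives
\begin{equation}\label{Elead}\tag{E5.2.1}
\phi(a)\in a^{[i]}x_i^n+\textstyle\bigoplus_{m<n}B(m)\otimes\Lambda.
\end{equation}
The space $B(0)$ is spanned by tensors $b=b'\otimes1\otimes b''$ with
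$b'\in R^{\otimes(i-1)}$ and $b''\in R^{\otimes(q-i)}$, and
$$a^{[i]}b=c(a\otimes b')\otimes b'',\qquad
ba^{[i]}=b'\otimes c(b''\otimes a).$$
Since $c$ is invertible, either product defines a bijection
$R_n\otimes B(0)\to B(n)$. As $x_i$ is a unit of $\Lambda$, it follows from
\eqref{Elead} and induction on $n$ that the maps
$a\otimes z\mapsto\phi(a)z$ and $a\otimes z\mapsto z\phi(a)$ carry
$R_{\le n}\otimes(B(0)\otimes\Lambda)$ bijectively onto
$\bigoplus_{m\le n}B(m)\otimes\Lambda$. Hence $B\otimes\Lambda$ is free on
$B(0)\otimes\Lambda$ on each side.
\end{proof}

\begin{proposition}\label{criterion}
Assume \Rh, and let $q>\gamma(R)$. Suppose there is an algebra homomorphism
from $B=R^{\uot q}$ to a nonzero right noetherian algebra $D$ which is flat
as a left $B$-module. Then $R$ is right noetherian. The same holds with
left and right interchanged.
\end{proposition}

\begin{proof}
Let $A=D[x_1,\dots,x_q]$, graded with $D$ in degree $0$, and view $A$ as a
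left $R$-module through $\phi$. Each localization
$$A[x_i^{-1}]=B[x_1,\dots,x_q][x_i^{-1}]\otimes_BD$$
is right noetherian, and it is a flat left $R$-module by Lemma \ref{chart}.

We claim that $k\otimes_RA[x_i^{-1}]\ne0$ for some $i$. If not, the right
ideal $R_+A$ of $A$ contains a power of each central element $x_i$, and so
it contains $A_{>l}$ for some $l$. By induction on degree,
$A_{\le m}\subseteq R_{\le m}A_{\le l}$ for all $m$. Projecting onto
$A_{\le m}$, we see that this right $D$-module is generated by
$r(m)\binom{l+q}{q}$ elements. But it is free of rank $\binom{m+q}{q}$, and
a free module over a nonzero right noetherian ring cannot be generated by
fewer elements than its rank. Hence
$$r(m)\binom{l+q}{q}\ge\binom{m+q}{q}\qquad\text{for all }m,$$
contradicting $\gamma(R)<q$. This proves the claim.

Fix such an $i$, and put $A'=A[x_i^{-1}]$. Let $J\subsetneq J'$ be graded
right ideals of $R$. The nonzero graded module $J'/J$ is bounded below, so
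it maps onto a shift of $k$. By flatness,
$$J'A'/JA'\cong(J'/J)\otimes_RA',$$
and this maps onto $k\otimes_RA'\ne0$. Thus $J\mapsto JA'$ preserves strict
inclusions, and $R$ has the ascending chain condition on graded right
ideals. For an arbitrary right ideal of $R$, the highest degree components
of its elements span a graded right ideal, and lifts of finitely many
homogeneous generators of the latter generate the former. So $R$ is right
noetherian.

Lemma \ref{chart} is left-right symmetric, and hence so is the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $R$ is affine, $\gamma(R)=\GKdim R<q$. The algebra $B=R^{\uot q}$ has
polynomial growth, so if it is a domain, it is a left and right Ore domain
\cite[Chapter 4]{KL}. In every case, then, $B$ has a noetherian two-sided
classical quotient ring $D$, and $D$ is flat over $B$ on both sides. By
Proposition \ref{criterion}, $R$ is noetherian. The remaining assertions
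follow from Theorem \ref{thmA}.
\end{proof}

\begin{remark}
If $B'$ is an algebra in the Yetter-Drinfeld category, with coaction
$b\mapsto\sum b_{-1}\otimes b_0$, then
$a\otimes b\mapsto\sum ab_{-1}\otimes b_0$ embeds the algebra $R\uot B'$ in
$H\otimes B'$. By induction, $R^{\uot q}$ embeds in the ordinary tensor
power $H^{\otimes q}$. So the domain hypothesis of Theorem \ref{thmB} holds
whenever $H^{\otimes q}$ is a domain.
\end{remark}

\section{Ordinary Hopf algebras: Proof of Corollary \ref{corC}}\label{sec6}

\begin{proof}[Proof of Corollary \ref{corC}]
Put $K=L_0$ and $H=\gr L=R\#K$. In both cases $K$ has bijective antipode.
The connected graded noetherian algebra $R$ is affine and locally finite,
and $\GKdim R\le\GKdim H\le\GKdim L<\infty$ \cite[Lemma 6.5]{KL}. So
Theorem \ref{thmA} applies to $R$, and \eqref{Eboth} holds for $G=R$.

(a) The algebra $H$ is a finitely generated free $R$-module on each side.
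Hence it is noetherian and $\GKdim H=\GKdim R$. We recall why it is a
Frobenius extension of $R$. Choose $0\ne\lambda\in K^*$ with
$\sum y_1\lambda(y_2)=\lambda(y)1$ for all $y\in K$. Then the form
$(y,y')\mapsto\lambda(yy')$ is nondegenerate, and
$\tau=\id\otimes\lambda\colon H\to R$ is an $R$-bimodule map. The map
$$H\to\Hom_R({}_RH,R),\qquad h\mapsto\tau(-\,h),$$
is a degree-preserving homomorphism of $(H,R)$-bimodules. It carries $K$
onto $K^*$, and these subspaces freely generate the two sides as right
$R$-modules. So it is an isomorphism.

Consequently, $\Ext^i_H(M,H)\cong\Ext^i_R(M,R)$ as graded vector spaces,
for every finitely generated graded $H$-module $M$. The same holds on the
right, by \S\ref{setup}. Since the GK-dimension of a finitely generated
graded module is determined by its Hilbert function, \eqref{Eboth} holds
for $G=H$. Now apply Lemma \ref{formal} to $A=L$.

(b) Here $K=k\Gamma$, where the group $\Gamma$ of grouplike elements is
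finitely generated \cite[Corollary 3.5]{Zh} and has polynomial growth. By
the theorems of Gromov and of Bass and Guivarc'h (see
\cite[Chapter 11]{KL}), $\Gamma$ is nilpotent-by-finite and
$\GKdim k\Gamma$ is an integer. As $R$ is affine, \cite[Theorem 5.4]{Zh}
gives $\GKdim L=\GKdim R+\GKdim k\Gamma$, which is an integer.

The smash product of an augmented noetherian Auslander-Gorenstein algebra
with a polycyclic-by-finite group preserving the augmentation is noetherian
and Auslander-Gorenstein \cite[Theorem 1.3]{CDX}. Thus $\gr L$ has both
properties, and they lift to the positively filtered algebra $L$ by
Bj\"ork's theorem \cite{Bj}.
\end{proof}

\begin{remark}
The Cohen-Macaulay property cannot be added to Corollary \ref{corC}(b),
since the group algebra of the integral Heisenberg group has GK-dimension
$4$ and injective dimension $3$. Nor can Gorenstein be improved to regular
in Theorem \ref{thmB}. Indeed, the Hopf algebras $B(n,p_0,\dots,p_s,q)$ of
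\cite[Construction 1.2]{GZ} have the form $R\#k[x^{\pm1}]$, where
$R=k[y^{m_1},\dots,y^{m_s}]$ has infinite global dimension. The braided
tensor powers of this $R$ embed in quantum affine spaces, and so they are
domains.
\end{remark}

\begin{thebibliography}{AHV}

\bibitem[AHV]{AHV} N.~Andruskiewitsch, I.~Heckenberger and L.~Vendramin,
\emph{On Noetherian pointed Hopf algebras}, arXiv:2608.15856.

\bibitem[Bj]{Bj} J.-E.~Bj\"ork, \emph{The Auslander condition on Noetherian
rings}, Lecture Notes in Math. 1404, Springer, 1989, 137--173.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed.,
Springer, 1991.

\bibitem[BGi]{BGi} K.A.~Brown and P.~Gilmartin, \emph{Hopf algebras under
finiteness conditions}, Palest. J. Math. \textbf{3} (2014), 356--365.

\bibitem[BG]{BG} K.A.~Brown and K.R.~Goodearl, \emph{Homological aspects of
Noetherian PI Hopf algebras and irreducible modules of maximal dimension},
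J. Algebra \textbf{198} (1997), 240--265.

\bibitem[CDX]{CDX} K.F.~Chao, X.~Dai and F.~Xu, \emph{Bijectivity of the
antipode and Gorenstein properties of noetherian braided Hopf algebras},
arXiv:2612.12991.

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Elliptic
Hopf algebras}, J. London Math. Soc. (2) \textbf{43} (1991), 545--555.

\bibitem[GZ]{GZ} K.R.~Goodearl and J.J.~Zhang, \emph{Noetherian Hopf algebra
domains of Gelfand-Kirillov dimension two}, J. Algebra \textbf{324} (2010),
3131--3168.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Volume and bounded cohomology}, Publ.
Math. IH\'ES \textbf{56} (1982), 5--99.

\bibitem[HS]{HS} I.~Heckenberger and H.-J.~Schneider, \emph{Hopf Algebras
and Root Systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem[Ko]{Ko} M.~Koppinen, \emph{Uncertainty inequalities for Hopf
algebras}, Comm. Algebra \textbf{22} (1994).

\bibitem[KL]{KL} G.R.~Krause and T.H.~Lenagan, \emph{Growth of Algebras and
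Gelfand-Kirillov Dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem[Le]{Le} T.~Levasseur, \emph{Some properties of non-commutative
regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem[MR]{MR} J.C.~McConnell and J.C.~Robson, \emph{Noncommutative
Noetherian Rings}, revised ed., Amer. Math. Soc., 2001.

\bibitem[Ra]{Ra} D.E.~Radford, \emph{The structure of Hopf algebras with a
projection}, J. Algebra \textbf{92} (1985), 322--347.

\bibitem[St]{St} J.T.~Stafford, \emph{Auslander-regular algebras and maximal
orders}, J. London Math. Soc. (2) \textbf{50} (1994), 276--292.

\bibitem[SZ]{SZ} D.R.~Stephenson and J.J.~Zhang, \emph{Growth of graded
Noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

\bibitem[WZ]{WZ} Q.-S.~Wu and J.J.~Zhang, \emph{Noetherian PI Hopf algebras
are Gorenstein}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1043--1066.

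\bibitem[ZZ]{ZZ} W.~Zhao and J.~Zhou, \emph{GK-homogeneity and minimal prime
factors of noetherian Hopf algebras}, arXiv:2612.02956.

\bibitem[ZSL]{ZSL} G.-S.~Zhou, Y.~Shen and D.-M.~Lu, \emph{The structure of
connected (graded) Hopf algebras}, Adv. Math. \textbf{372} (2020), 107292.

\bibitem[Zh]{Zh} G.~Zhuang, \emph{Properties of pointed and connected Hopf
algebras of finite Gelfand-Kirillov dimension}, J. London Math. Soc. (2)
\textbf{87} (2013), 877--898.

\end{thebibliography}

\end{document}
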